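\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wnabla}{\widetilde{\nabla}}
\newcommand{\findemo}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{ethm}{Theorem}[section]
\newtheorem{prop}[ethm]{Proposition}
\newtheorem{erems}[ethm]{Remarks}

\title{A short proof of the Ginoux--Habib--Raulot upper bound\\
for the Dirac operator on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\begin{center}\begin{tabular}{p{120mm}}
\begin{small}{\bf Abstract:}
N.~Ginoux, G.~Habib and S.~Raulot bounded the first eigenvalue of the squared
Dirac operator of a closed hypersurface by that of a drifting Schr\"odinger
operator built from an ambient twistor spinor. We derive this theorem in a few
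lines from Lagrange's identity, the Gau{\ss} formulas and the
Schr\"odinger--Lichnerowicz formula. Separately, we show by explicit examples
that the description of the equality case which they state in presence of
imaginary Killing spinors fails for immersed hypersurfaces.
\end{small}
\end{tabular}\end{center}

\section{Introduction}

Let $\iota:M^n\to\wM^{n+1}$, $n\geq2$, be an isometric immersion of a closed
oriented manifold into a Riemannian manifold $(\wM,g)$, and let $H$ be its
normalized mean curvature. When $\wM$ is the simply connected space form of
curvature $\kappa\in\{0,1,-1\}$, the first positive Laplace eigenvalue of $M$ is
at most $n$ times the average of $H^2+\kappa$. This goes back to R.C.~Reilly
\cite{Reilly} for $\kappa=0$ and to A.~El Soufi and S.~Ilias \cite{EI} in
general.

Such estimates have counterparts for the Dirac operator $D_M$ of the induced spin
structure. Using parallel and real Killing spinors as test sections, C.~B\"ar
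\cite{Baer} obtained
\begin{equation}\label{eq:baer}
\lambda_1(D_M^2)\leq\frac{n^2}{4\,{\rm Vol}(M)}\int_M(H^2+\kappa)\,dv_g
\qquad(\kappa=0,1),
\end{equation}
where $\lambda_1$ stands for the smallest eigenvalue. For $\kappa=-1$, N.~Ginoux
\cite{GinCRAS} obtained
\begin{equation}\label{eq:ginoux}
\lambda_1(D_M^2)\leq\frac{n^2}{4}\sup_M(H^2-1).
\end{equation}
Both follow from the main theorem of N.~Ginoux, G.~Habib and S.~Raulot
\cite[Thm.~3.3]{GHR}: if $\wM$ is spin and carries a twistor spinor $\psi$ which
vanishes nowhere on $M$, then
\begin{equation}\label{eq:main}
\lambda_1(D_M^2)\leq\lambda_1(L_\psi),
\end{equation}
where $L_\psi$ is the scalar operator (\ref{eq:L}) below. Their proof computes
the spinor $D_M^2(f\psi)$ for a function $f$. It relies on the commutator of
$D_M^2$ with functions, on a comparison of $D_M^2$ with the square of the
Dirac--Witten operator, and on the curvature identity satisfied by the
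derivative of $D_{\wM}\psi$. Terms involving $\nabla H$ and the mixed Ricci
curvature appear on the way and drop out at the end.

\medskip

In this note we prove (\ref{eq:main}), under the same assumptions, with none of
these tools (Theorem \ref{t:main}). We write $D_M(f\psi)$ as a sum of $n$ terms,
one for each principal direction. The twistor equation says that the ambient
derivative of $\psi$ contributes the \emph{same} spinor to each term. It is
therefore absent from their differences, and these differences are all that the
Schr\"odinger--Lichnerowicz formula requires.

The closest earlier argument is that of Q.~Chen and L.~Sun \cite[Sec.~4]{CS}, who
bound conformal Dirac eigenvalues of submanifolds. They express the Penrose
operator of a restricted twistor spinor through the traceless second fundamental
form and insert the result in a weighted Bochner formula, where it cancels a term
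of the Gau{\ss} equation. The same cancellation drives our proof, but we need
neither the Penrose operator nor a weighted formula. Comparing
$n|\nabla\varphi|^2$ with $|D_M\varphi|^2$ is the classical way to
T.~Friedrich's inequality \cite{Fr}, and the test sections $f\psi$ are those of
\cite{Gin02,GHR}.

The paper \cite{GHR} also states a characterization of the equality case when
$\wM$ has imaginary Killing spinors \cite[Thm.~4.1]{GHR}. In
Section~\ref{s:eq}, on which the proof of (\ref{eq:main}) does not depend, we
prove the valid assertions of that statement and give counterexamples to the
others. We do not settle its special case $\wM=\mathbb{H}^{n+1}$, see Remarks
\ref{r:eq}.

\section{Preliminaries and notations}

Everything in this section is standard, see \cite{Baer} and
\cite[Ch.~1]{Ginbook}. From now on $\wM$ is spin and $M$ has the induced metric
and spin structure. We write $\nu$ for the unit normal given by the orientations,
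$A:=-\wnabla\nu$ for the Weingarten map and $H:=\frac1n{\rm tr}(A)$.

The bundle $\Sigma:=\Sigma\wM_{|_M}$ is a sum of one or two copies of the spinor
bundle of $M$. Up to a sign on the second copy, the Clifford multiplication of
$M$ is given in terms of the ambient one by
\[
X\bullet\varphi:=X\cdot\nu\cdot\varphi .
\]
It is skew-Hermitian with $X\bullet X\bullet=-|X|^2$, so that
\begin{equation}\label{eq:norm}
|c\,\varphi+X\bullet\varphi|^2=(c^2+|X|^2)\,|\varphi|^2
\qquad\text{for } c\in\R,\ X\in TM .
\end{equation}
Let $\nabla$ be the spin connection of $M$ on $\Sigma$ and
$D:=\sum_je_j\bullet\nabla_{e_j}$, where $(e_j)$ is an orthonormal basis of $TM$.
Then $D^2$ consists of one or two copies of $D_M^2$, hence $\lambda_1(D_M^2)$ is
the infimum of $\int_M|D\varphi|^2dv_g\big/\int_M|\varphi|^2dv_g$ over the
non-zero sections of $\Sigma$.

We shall use the spin Gau{\ss} formula, the Gau{\ss} equation for the scalar
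curvature $S$ of $M$, and the Schr\"odinger--Lichnerowicz formula:
\begin{align}
\nabla_X\varphi&=\wnabla_X\varphi-\tfrac12A(X)\bullet\varphi,
\label{eq:spingauss}\\
S&=n(n-1)R(\iota)+n^2H^2-|A|^2,\label{eq:gauss}\\
\int_M|D\varphi|^2dv_g&=\int_M\Big(|\nabla\varphi|^2+\frac S4|\varphi|^2\Big)dv_g.
\label{eq:SL}
\end{align}
Here $R(\iota):=\frac{1}{n(n-1)}\big(\widetilde S-2\,\widetilde{\rm
ric}(\nu,\nu)\big)$, with $\widetilde S$ and $\widetilde{\rm ric}$ the scalar and
Ricci curvatures of $\wM$. Finally, vectors $a_1,\dots,a_n$ of a Hermitian space
satisfy Lagrange's identity
\begin{equation}\label{eq:lagrange}
n\sum_j|a_j|^2-\Big|\sum_ja_j\Big|^2=\sum_{i<j}|a_i-a_j|^2 .
\end{equation}

\section{The upper bound in terms of a Laplace-type operator}

A section $\psi$ of $\Sigma\wM$ is a \emph{twistor spinor} if
\begin{equation}\label{eq:twistor}
\wnabla_X\psi=X\cdot\eta\qquad\text{for all }X\in T\wM,
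\end{equation}
where $\eta=-\frac1{n+1}D_{\wM}\psi$. If $\psi$ has no zero on $M$, set, with
$\Delta=-{\rm div}\,\nabla$,
\begin{equation}\label{eq:L}
L_\psi f:=\Delta f-2g(\nabla\ln|\psi|,\nabla f)
+\frac{n^2}{4}\big(H^2+R(\iota)\big)f .
\end{equation}
The first two terms add up to $-|\psi|^{-2}{\rm div}(|\psi|^2\nabla f)$. Thus
$L_\psi$ is elliptic and self-adjoint for the measure $|\psi|^2dv_g$, and
\begin{equation}\label{eq:rayleigh}
\lambda_1(L_\psi)=\inf_{f\in C^\infty(M,\R)\setminus\{0\}}
\frac{\int_M\big(|\nabla f|^2+\frac{n^2}{4}(H^2+R(\iota))f^2\big)|\psi|^2dv_g}
{\int_Mf^2|\psi|^2dv_g}.
\end{equation}

\begin{ethm}[Ginoux--Habib--Raulot]\label{t:main}
Let $M^n$, $n\geq2$, be a closed oriented hypersurface isometrically immersed in
a Riemannian spin manifold $\wM$, and let $\psi$ be a twistor spinor on $\wM$
without zeros on $M$. Then $\lambda_1(D_M^2)\leq\lambda_1(L_\psi)$.
\end{ethm}

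\noindent{\it Proof:}
Let $f\in C^\infty(M,\R)$ and $\varphi:=f\psi$. At a point of $M$, choose an
orthonormal basis with $A(e_j)=\kappa_je_j$, and put $f_j:=e_j(f)$ and
$a_j:=e_j\bullet\nabla_{e_j}\varphi$. Then $\sum_ja_j=D\varphi$ and
$\sum_j|a_j|^2=|\nabla\varphi|^2$. Since $e_j\cdot\nu\cdot e_j\cdot=\nu\cdot$,
formulas (\ref{eq:spingauss}) and (\ref{eq:twistor}) give
\[
a_j=f\,\nu\cdot\eta+\tfrac12f\kappa_j\,\psi+f_j\,e_j\bullet\psi .
\]
The first term does not depend on $j$. Hence, by (\ref{eq:lagrange}) and
(\ref{eq:norm}),
\begin{align*}
n|\nabla\varphi|^2-|D\varphi|^2
&=\sum_{i<j}\Big(f_i^2+f_j^2+\tfrac14(\kappa_i-\kappa_j)^2f^2\Big)|\psi|^2\\
&=\Big((n-1)|\nabla f|^2+\tfrac n4\big(|A|^2-nH^2\big)f^2\Big)|\psi|^2 .
\end{align*}
By (\ref{eq:SL}), the left-hand side has the same integral as
$(n-1)|D\varphi|^2-\frac n4Sf^2|\psi|^2$. By (\ref{eq:gauss}),
$S+|A|^2-nH^2=n(n-1)(H^2+R(\iota))$. Integrating and dividing by $n-1$, we get
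\begin{equation}\label{eq:identity}
\int_M|D(f\psi)|^2dv_g
=\int_M\Big(|\nabla f|^2+\frac{n^2}{4}\big(H^2+R(\iota)\big)f^2\Big)|\psi|^2dv_g .
\end{equation}
So the quotient in (\ref{eq:rayleigh}) is the Rayleigh quotient of $D^2$ at
$f\psi$, which is at least $\lambda_1(D_M^2)$.
\findemo

\begin{erems}{\rm
\noindent\begin{enumerate}
\item The spinor $\eta$ is never differentiated, and (\ref{eq:twistor}) is used
only for $X$ tangent to $M$. The theorem therefore holds for every nowhere
vanishing $\psi\in\Gamma(\Sigma)$ satisfying $\wnabla_X\psi=X\cdot\eta$ for some
$\eta\in\Gamma(\Sigma)$ and all $X\in TM$, whether or not it extends to a twistor
spinor of $\wM$. The identity (\ref{eq:identity}) even allows zeros.
\item As noted in \cite{GHR}, the choice $f=1$ yields (\ref{eq:baer}) and
(\ref{eq:ginoux}), and $f=|\psi|^{-1}$ yields the estimate of \cite{Gin02}.
\end{enumerate}}
\end{erems}

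\section{Equality case in presence of imaginary Killing spinors}\label{s:eq}

Let $M$ and $\wM$ be connected, and let $\psi\neq0$ be an
$(i\varepsilon/2)$-Killing spinor, that is,
$\wnabla_X\psi=\frac{i\varepsilon}{2}X\cdot\psi$ with $\varepsilon\in\{\pm1\}$.
Then $\psi$ is a twistor spinor without zeros and $\widetilde{\rm ric}=-ng$ (see
\cite{BFGK}). Thus $R(\iota)=-1$, and Theorem \ref{t:main} together with $f=1$ in
(\ref{eq:rayleigh}) gives
\begin{equation}\label{eq:chain}
\lambda_1(D_M^2)\leq\lambda_1(L_\psi)\leq\frac{n^2}{4}\sup_M(H^2-1).
\end{equation}

\begin{prop}\label{p:true}
If equality holds in {\rm(\ref{eq:ginoux})}, then $H$ is constant. If $M$ is
totally umbilical with constant mean curvature, then both inequalities in
{\rm(\ref{eq:chain})} are equalities.
\end{prop}

\noindent{\it Proof:}
For $f=1$, the quotient in (\ref{eq:rayleigh}) is an average of
$\frac{n^2}{4}(H^2-1)$ with a positive weight. It reaches the supremum only if
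$H^2$, and hence $H$, is constant. If $A=H\,{\rm Id}$ with $H$ constant, then
$S=n(n-1)(H^2-1)$. As $n|\nabla\varphi|^2\geq|D\varphi|^2$ for every $\varphi$ by
(\ref{eq:lagrange}), formula (\ref{eq:SL}) gives Friedrich's inequality
$\lambda_1(D_M^2)\geq\frac{nS}{4(n-1)}=\frac{n^2}{4}(H^2-1)$.
\findemo

Two further assertions are made in \cite[Thm.~4.1]{GHR}. One is that equality in
(\ref{eq:main}) already forces $H$ to be constant. The other is that equality in
(\ref{eq:ginoux}) or (\ref{eq:main}) forces $M$ to be totally umbilical when
Killing spinors exist for both signs $\varepsilon$. Neither is true.

\begin{prop}\label{p:counter}
Let $P^{n-1}$, $n\geq2$, be a closed connected Riemannian spin manifold with a
non-zero parallel spinor. In each of the following cases there are a complete
spin manifold $\wM^{n+1}$, carrying $(i\varepsilon/2)$-Killing spinors $\psi$ for
both signs $\varepsilon$, and an immersion of $M=\mathbb{S}^1\times P$ into $\wM$
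without umbilical points, such that:
\begin{enumerate}
\item[$1.$] $H$ is any prescribed constant greater than $1$, and
$\lambda_1(D_M^2)=\lambda_1(L_\psi)=\frac{n^2}{4}(H^2-1)$;
\item[$2.$] $H$ is not constant, and $\lambda_1(D_M^2)=\lambda_1(L_\psi)$.
\end{enumerate}
\end{prop}

\noindent{\it Proof:}
\emph{The curve.} Given $a>b\geq0$, let $\theta,t,x$ be functions of $s\in\R$
with
\[
\theta'=a+b\cos\theta,\qquad t'=\sin\theta,\qquad x'=e^{-t}\cos\theta .
\]
Then $\theta(s+T)=\theta(s)+2\pi$, where
\[
T=\int_{-\pi}^{\pi}\frac{d\theta}{a+b\cos\theta}=\frac{2\pi}{\sqrt{a^2-b^2}} .
\]
The function $t$ is $T$-periodic, because $\sin\theta/(a+b\cos\theta)$ is odd in
$\theta$. Hence $x(s+T)-x(s)$ is a constant, and we choose $\ell>0$ so that it
lies in $\ell\Z$. Put $w(s):=e^{t(s)}$. Rescale the metric $h$ of $P$ so that all
non-zero Dirac eigenvalues of $(P,h)$ have modulus at least $\max w$.

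\medskip\noindent\emph{The ambient space.} Let $N:=(\R/\ell\Z)\times P$ and
\[
(\wM,g):=\big(\R\times N,\ dt^2+e^{2t}(dx^2+h)\big),
\]
where the circle has the spin structure admitting parallel spinors. Let
$\sigma\neq0$ be a section of $\Sigma\wM$ over $\{0\}\times N$ which is parallel
for the connection of $N$ and satisfies
$i\partial_t\cdot\sigma=\varepsilon\sigma$. Both signs occur, since
$\partial_x\cdot\partial_t\cdot$ preserves such parallel sections and
anticommutes with $i\partial_t\cdot$. Extend $\sigma$ by parallel transport along
the $t$-lines. By (\ref{eq:spingauss}) applied to the slices, whose Weingarten
map is $-{\rm Id}$, the section $\psi:=e^{t/2}\sigma$ is an
$(i\varepsilon/2)$-Killing spinor; this is H.~Baum's construction \cite{Baum}.
We normalize it by $|\psi|^2=e^t$.

\medskip\noindent\emph{The hypersurface.} Immerse $M:=(\R/T\Z)\times P$ by
$(s,p)\mapsto(t(s),x(s),p)$. The induced metric is $ds^2+w^2h$. With
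$E:=e^{-t}\partial_x$ and a suitable orientation,
\[
\partial_s=\cos\theta\,E+\sin\theta\,\partial_t,\qquad
\nu=-\sin\theta\,E+\cos\theta\,\partial_t .
\]
We have $\wnabla_EE=-\partial_t$ and $\wnabla_E\partial_t=E$, both fields are
parallel along $\partial_t$, and $\wnabla_XE=0$, $\wnabla_X\partial_t=X$ for
$X\in TP$. So the principal curvatures are $\theta'-\cos\theta$ along
$\partial_s$ and $-\cos\theta$ along $P$. As $\theta'>0$, no point is umbilical,
and
\begin{equation}\label{eq:H}
nH=a+(b-n)\cos\theta .
\end{equation}

\noindent\emph{A lower bound.} We claim that
\begin{equation}\label{eq:lower}
\lambda_1(D_M^2)\geq\frac{\pi^2}{T^2}=\frac{a^2-b^2}{4}.
\end{equation}
The frame $(E,\partial_t)$ lifts to the spin structure of the cylinder
$\R\times\R/\ell\Z$, and $(\partial_s,\nu)$ makes one full turn with respect to
it. Therefore the circle factor of $M$ inherits the antiperiodic spin structure.
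Identify the fibres of $\Sigma$ along the $s$-lines by parallel transport and
multiply sections by $w^{(n-1)/2}$. They become functions $u(s)$ with values in
the sections of a fixed bundle over $P$, with $u(s+T)=-u(s)$, and the measure
becomes $ds\,dv_h$. The usual formula for a warped product (see \cite{BGM}) reads
\[
Du=Ju'+w^{-1}Bu .
\]
Here $J=\partial_s\bullet$ is unitary with $J^2=-1$, and $B$ is a self-adjoint
operator on $P$ which anticommutes with $J$ and whose square consists of copies
of $D_{(P,h)}^2$. For the $L^2(P)$-product we have
$2\,{\rm Re}\,(Ju',Bu)=(Ju,Bu)'$, so an integration by parts gives
\[
\int_0^T\|Du\|^2ds
=\int_0^T\Big(\|u'\|^2+w^{-2}\|Bu\|^2+w^{-1}t'\,(Ju,Bu)\Big)ds .
\]
Let $u^\perp$ be the component of $u$ orthogonal to $\ker B$. Since $J$ preserves
$\ker B$, our choice of $h$ implies
$|(Ju,Bu)|\leq\|u^\perp\|\,\|Bu\|\leq w^{-1}\|Bu\|^2$. As $|t'|\leq1$, the last
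two terms of the integrand have a non-negative sum. Finally,
$\int_0^T\|u'\|^2ds\geq(\pi/T)^2\int_0^T\|u\|^2ds$ by Fourier expansion of the
antiperiodic function $u$. This proves (\ref{eq:lower}).

\medskip\noindent\emph{Case 1.} Take $b=n$ and $a>n$. By (\ref{eq:H}), $H=a/n$,
and (\ref{eq:lower}) reads $\lambda_1(D_M^2)\geq\frac{n^2}{4}(H^2-1)$. So
(\ref{eq:chain}) consists of equalities.

\medskip\noindent\emph{Case 2.} Take $b=0$. Then $\theta'=a$, and
$H=a/n-\cos\theta$ is not constant. For $f:=e^{-nt/2}$ we have
$f^2|\psi|^2dv_g=ds\,dv_h$ and $|\nabla f|^2=\frac{n^2}{4}f^2\sin^2\theta$, so
(\ref{eq:rayleigh}) gives
\[
\lambda_1(L_\psi)\leq\frac{n^2}{4T}\int_0^T(\sin^2\theta+H^2-1)\,ds
=\frac1{4T}\int_0^T(a^2-2na\cos\theta)\,ds=\frac{a^2}{4}.
\]
Together with (\ref{eq:lower}) and Theorem \ref{t:main}, this yields
$\lambda_1(D_M^2)=\lambda_1(L_\psi)$.
\findemo

\begin{erems}\label{r:eq}{\rm
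\noindent\begin{enumerate}
\item For $n=2$ and $P=\mathbb{S}^1$, Case 1 is a torus immersed in
$\mathbb{H}^3/\Z^2$. It is a quotient of one of the known parabolic surfaces of
constant mean curvature, see \cite{dCD,Lopez}. If $P$ is a Ricci-flat K3 surface,
the examples also contradict \cite[Cor.~4.7]{GHR}.
\item The umbilicity argument of \cite{GHR}, adapted from O.~Hijazi and
S.~Montiel \cite{HM}, shows that the first eigenvalue of an auxiliary operator is
maximal under deformations of $M$. It then uses that every analytic eigenvalue
branch through this value is stationary. For a multiple eigenvalue this does not
follow: the minimum of the branches $0$ and $-\tau$ is maximal at $\tau=0$.
\item The examples do not live in $\mathbb{H}^{n+1}$, so they do not contradict
\cite[Cor.~4.2]{GHR}, according to which only round spheres achieve equality in
(\ref{eq:ginoux}) there. For embedded hypersurfaces this follows from Proposition
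\ref{p:true} and Alexandrov's theorem, as remarked in \cite{GHR}. For immersed
ones it is deduced in \cite{GHR} from the statement refuted above, and we neither
prove nor disprove it.
\end{enumerate}}
\end{erems}

\end{document}
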